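\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[letterpaper, margin=0.85in]{geometry}

\newcommand{\ETR}{\mathsf{ETR}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\OD}{\mathsf{OpenDet}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\MX}{(\mathcal{M},\mathfrak{X})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\entry}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title[]{Forcing and iterated Tarskian truth over set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The principle $\ETR$ (elementary transfinite recursion) amounts to the assertion that Tarski's definition of truth can be iterated along every class well-order, relative to every class. Hamkins and Woodin asked whether $\ETR$ is preserved by forcing, and left the question open even for Cohen forcing. We settle it. Below, all models are countable, and $\GBC$ is G\"odel--Bernays class theory with global choice.\medskip

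\noindent\textbf{Theorem A.}~\textit{The following are equivalent for a model of $\GBC+\ETR$:}\smallskip

\noindent\textbf{(a)} \textit{$\ETR$ holds in every pretame forcing extension.}

\noindent\textbf{(b)} \textit{$\ETR$ holds in every $\Ord$-distributive forcing extension.}

\noindent\textbf{(c)} \textit{No pretame forcing adds a class well-order of a new order type.}

\noindent\textbf{(d)} \textit{Kripke's construction of self-applicable truth reaches a fixed point over every class.}

\noindent\textbf{(e)} \textit{Every open class game is determined.}\smallskip

\noindent That (e) implies (a), (b), and (c) is due to Hamkins and Woodin; the converses are new.\medskip

\noindent\textbf{Theorem B.}~\textit{Set forcing over a model of $\GBC+\ETR$ preserves $\ETR$ and adds no new order types.}\medskip

\noindent\textbf{Theorem C.}~\textit{Every model of $\GBC+\ETR$ has a submodel, with the same sets, which satisfies $\GBC+\ETR$ and over which $\ETR$ is destroyed by a tame forcing that adds no sets.}\medskip

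\noindent\textbf{Theorem D.}~\textit{Equip a model of $\mathsf{ZF}+\V=\mathrm{HOD}$ with its definable classes, or with the classes supplied by a truth predicate satisfying $\mathsf{CT}_{\ast}[\mathsf{ZF}]$. Then a tame forcing that adds no sets adds a class well-order longer than all the old ones.}
\end{abstract}
\maketitle

\heading{1.~INTRODUCTION}

Tarskian theories of truth over set theory form a hierarchy, which is conveniently described in the language of classes. Near the bottom is the theory $\mathsf{GB}^{\ast}$, which provides a truth class for the formulae of each finite depth. Enayat \cite[Corollary 7.16]{E} showed that it has the same set-theoretical consequences as $\mathsf{CT}_{\ast}[\mathsf{ZF}]$, the theory of a compositional truth predicate that holds of all theorems of $\mathsf{ZF}$. Next comes the existence of a full truth class, which yields $\mathsf{CT}[\mathsf{ZF}]$, and after that come iterations of truth along longer and longer class well-orders. At the top is the principle $\ETR$, introduced by Fujimoto \cite{Fu}. It is equivalent to the existence of all such iterations, and to the determinacy of clopen class games \cite{Fu,GH}.

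Forcing enters at several levels of this hierarchy. Enayat's axiomatization of the set-theoretical consequences of $\mathsf{CT}_{\ast}[\mathsf{ZFC}]$ relies on class forcing over a model with a partial truth class \cite[Theorem 8.8]{E}, and the iteration of truth along $\Ord$ is equivalent to the class forcing theorem \cite{GHHSW}. We study whether the hierarchy itself survives forcing.

Gitman and Hamkins observed that recursion along a \emph{fixed} class well-order is preserved by pretame forcing (see \cite{HW}). This does not give the preservation of $\ETR$, since the extension might contain a class well-order longer than all those of the ground model. Hamkins and Woodin \cite{HW} excluded this possibility in two cases: when the forcing is countably strategically closed, and when the ground model satisfies open class determinacy, a principle strictly stronger than $\ETR$ \cite{Ha,S2}. They asked whether $\ETR$ is always preserved, and whether it prevents the appearance of new order types \cite[Questions 1 and 3]{HW}. The first question also appears in Williams's thesis \cite[Question 1.36]{W}.

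We show that both answers are positive for set forcing and negative for class forcing. Our main result is that the sufficient condition of Hamkins and Woodin is also necessary: over \emph{every} model of $\ETR$ in which open determinacy fails, $\ETR$ can be destroyed without adding sets. In truth-theoretic terms, Tarski's hierarchy is indestructible exactly when Kripke's construction can always be completed.

Here is the idea. Suppose that some positive induction never closes off, so that its stages run through all class well-orders. Consider the tree of attempts to build an elementary chain of set-sized imitations of this induction, together with a descending sequence of stages. We force a class of ordinals so sparse that the attempts whose heights lie in it form a well-founded tree. By genericity, this tree is still taller than every genuine run of the induction. The difficulty is to show that no sets are added. By the full reflection theorem of Montague and Vaught, each genuine run has a club of reflecting ordinals. If a single class function eventually bounded the gaps of each of these clubs, the induction would close off. So any set-indexed family of dense classes can be met inside the gaps of one such club, and this turns out to keep the tree well-founded.

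The plan is as follows.
\begin{itemize}
\item Section 2 fixes terminology and states the results that we quote.
\item Section 3 deals with set forcing (Theorem B).
\item Section 4 introduces the forcing that adds a long well-order, and Section 5 applies it to the classes associated with $\mathsf{CT}_{\ast}[\mathsf{ZF}]$ (Theorem D).
\item Section 6 contains the main argument, and Section 7 derives Theorems A and C from it.
\item Section 8 lists some questions.
\end{itemize}
As in \cite{HW}, we do not assume the power set axiom (except in Section 5).

\heading{2.~PRELIMINARIES}

\entry{2.1.~Definitions and Basic Facts}(Classes and truth).
\begin{enumerate}
\item[\textbf{(a)}] $\GBC^{-}$ is G\"odel--Bernays class theory without the power set axiom, with collection, and with global choice in the form of a class bijection $\alpha\mapsto w_{\alpha}$ from $\Ord$ onto $\V$. We fix such a bijection and put $\W_{\theta}=\{w_{\alpha}:\alpha<\theta\}$. The word \emph{first} refers to this enumeration. Models are written $\MX$, where $\mathfrak{X}$ is the collection of classes; they need not be well-founded. A formula is \emph{elementary} if it has no class quantifiers. A \emph{club} is a closed unbounded class of ordinals. The \emph{sections} of a class $L$ are the classes $L_{a}=\{x:\langle a,x\rangle\in L\}$.\smallskip

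\item[\textbf{(b)}] A class relation is well-founded iff it has no descending $\omega$-sequence. Thus \emph{well-foundedness is an elementary property}. A \emph{ranking} of a relation $\tl$ in a class well-order $\Gamma$ is a class function $h$ such that $m\tl n$ implies $h(m)<_{\Gamma}h(n)$. In $\GBC^{-}$, every well-founded class relation has a ranking in some class well-order, namely the Kleene--Brouwer order of its finite descending sequences \cite[Theorem 4]{HW}. As usual, $\Gamma+1$ does not embed into $\Gamma$.\smallskip

\item[\textbf{(c)}] $\ETR_{\Gamma}$ is the scheme asserting, for each elementary $\rho$ and each class $Y$, the existence of a class $S\subseteq\Gamma\times\V$ such that
\[
S_{\gamma}=\{x:\rho(x,S\upharpoonright\gamma,Y)\}\quad\text{for all }\gamma\in\Gamma,
\]
where $S\upharpoonright\gamma=\{\langle\delta,y\rangle\in S:\delta<_{\Gamma}\gamma\}$. Such an $S$ is unique. $\ETR$ asserts $\ETR_{\Gamma}$ for all class well-orders $\Gamma$.\smallskip

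\item[\textbf{(d)}] We use the syntactic conventions of \cite{E}: the logical constants are $\lnot,\vee,\exists$, and there is a constant $\dot a$ for each set $a$. A \emph{full truth class} for $\mathcal{V}=(\V,\in,X_{1},\dots,X_{n})$ is a class of sentences obeying Tarski's clauses. $\ETR$ proves that there is a unique one. A $\mathrm{Depth}_{k}$-\emph{truth class} is defined in the same way for sentences of depth at most $k$.\smallskip

\item[\textbf{(e)}] (Full reflection; \cite{MV}, cf.\ \cite[Theorem 4.17]{E}.) If $T$ is a full truth class for $\mathcal{V}$, then the ordinals $\theta>0$ such that truth in $\mathcal{V}\upharpoonright\W_{\theta}$ agrees with $T$ on sentences with constants from $\W_{\theta}$ form a club. Indeed, they are the $\theta>0$ for which $\W_{\theta}$ contains a witness for each existential sentence of $T$ with constants from $\W_{\theta}$. The same holds for $\mathrm{Depth}_{k}$-truth classes and sentences of depth at most $k$.\smallskip

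\item[\textbf{(f)}] $\OD$ asserts that in every open game of length $\omega$ with moves from a class, one of the players has a class winning strategy. We call the player with the open payoff \emph{Open}, and the other \emph{Closed}.
\end{enumerate}

\entry{2.2.~Definitions and Basic Facts}(Forcing). Ground models are countable models of $\GBC^{-}$, and generic filters meet all dense classes of the ground model. See \cite{Fr,HKS} for the facts below, and \cite[Section 3]{GHHSW} for extensions of ill-founded models.
\begin{enumerate}
\item[\textbf{(a)}] A class forcing $\PP$ is \emph{pretame} if for every set-indexed family $\langle D_{i}:i\in I\rangle$ of dense classes, coded as a class, densely many $q$ admit a set $\langle d_{i}:i\in I\rangle$ such that each $d_{i}\subseteq D_{i}$ is predense below $q$. In this case the forcing relation for each elementary formula is a ground class, the truth lemma holds, and the extension satisfies $\GBC^{-}$. The ground universe and the ground classes are classes of the extension, and well-founded ground relations remain well-founded \cite[Theorem 9]{HW}.\smallskip

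\item[\textbf{(b)}] $\PP$ is \emph{$\Ord$-cc} if all its antichains are sets. It is \emph{$\Ord$-distributive} if every set-indexed family of dense open classes, coded as a class, has dense intersection. Both properties imply pretameness. An $\Ord$-distributive forcing adds no sets, so over $\GBC$ it is \emph{tame}, i.e., it preserves $\GBC$.
\end{enumerate}

\entry{2.3.~Theorem.}\cite[Main Theorem]{HW} \textit{Consider a pretame forcing extension of a model of $\GBC^{-}$.}
\begin{enumerate}
\item[$(a)$] (Gitman and Hamkins) \textit{If $\ETR_{\Gamma}$ holds in the ground model, then it holds in the extension.}
\item[$(b)$] (Hamkins and Woodin) \textit{If $\OD$ holds in the ground model, then it holds in the extension, and every class well-order of the extension is isomorphic to a ground one.}
\end{enumerate}

\entry{2.4.~Definition.}A class well-order of a forcing extension is \emph{long} if, in the extension, every ground class well-order embeds into it.

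\entry{2.5.~Lemma.}\textit{In a pretame extension of a model of $\GBC^{-}+\ETR$, a class well-order is long iff it is not isomorphic to a ground one. If there is no long well-order, then the extension satisfies $\ETR$.}

\entry{Proof.}If $\Lambda$ is isomorphic to a ground order $\Gamma$, then $\Gamma+1$ does not embed into $\Lambda$. Suppose that $\Lambda$ is isomorphic to no ground order, and let $\Gamma$ be any ground class well-order. By Theorem 2.3(a) we can define $f(\gamma)$ recursively as the least element of $\Lambda$ not among the earlier values. If the elements of $\Lambda$ ran out at $\gamma$, then $\Lambda$ would be isomorphic to the part of $\Gamma$ below $\gamma$. So $f$ embeds $\Gamma$ into $\Lambda$. The last assertion follows from the first and Theorem 2.3(a).\done

\heading{3.~SET FORCING PRESERVES $\ETR$}

\noindent The arguments of \cite{HW} follow a descending sequence in a new well-order while strengthening the condition. Here we keep the condition fixed and vary the names.

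\entry{3.1.~Theorem.}\textit{An $\Ord$-cc forcing over a model of $\GBC^{-}$ adds no long well-order. Hence, if the ground model satisfies $\ETR$, then so does the extension, and each of its class well-orders is isomorphic to a ground one.}

\entry{Proof.}Let $\Lambda$ be a class well-order of the extension, with name $\dot\Lambda$. We may assume that its field consists of ordinals. In the ground model, consider the pairs $(p,\tau)$ such that $\tau$ is a set name and $p$ forces that $\dot\Lambda$ is a well-order of a class of ordinals. Put
\[
(q,\sigma)\tl(p,\tau)\quad\text{iff}\quad q=p\ \text{ and }\ p\Vdash\sigma<_{\dot\Lambda}\tau .
\]
A descending $\omega$-sequence of such pairs would have a constant first coordinate $p$, and $p$ would force that $\dot\Lambda$ has a descending $\omega$-sequence. So $\tl$ is well-founded. Let $h$ be a ranking of $\tl$ in a class well-order $\Gamma$, both in the ground model.

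Suppose that $f$ embeds $\Gamma+1$ into $\Lambda$. Choose $p$ forcing this of a name $\dot f$, and forcing that $\dot\Lambda$ is a well-order of a class of ordinals. For $\gamma\in\Gamma+1$, go through the conditions $q\leq p$ that decide $\dot f(\check\gamma)$ in the order of the fixed enumeration, keeping each one that is incompatible with all those kept before. The result $E_{\gamma}$ is a maximal antichain below $p$, so it is a set. Let $\alpha_{\gamma,q}$ be the value decided by $q\in E_{\gamma}$, and put
\[
\tau_{\gamma}=\{\langle\check\beta,q\rangle:q\in E_{\gamma},\ \beta<\alpha_{\gamma,q}\}.
\]
Then $p\Vdash\tau_{\gamma}=\dot f(\check\gamma)$. Therefore the ground class function $\gamma\mapsto h(p,\tau_{\gamma})$ embeds $\Gamma+1$ into $\Gamma$, which is impossible. So $\Lambda$ is not long. The rest follows from Lemma 2.5.\done

\entry{3.2.~Remark.}Countably strategically closed pretame forcing also preserves $\ETR$ \cite[Main Theorem]{HW}. With Theorem 3.1 this covers Easton products, since they factor into a countably closed class forcing and a set forcing.

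\heading{4.~ADDING A LONG WELL-ORDER}

\noindent In this section we assume only $\GBC^{-}$.

\entry{4.1.~Definition.}A \emph{system} is a class relation $\tl$ on a class of \emph{nodes}, together with a class function assigning an ordinal \emph{height} to each node, such that if $m\tl n$ then $m$ has strictly greater height than $n$.
\begin{enumerate}
\item[\textbf{(a)}] A \emph{descent} is a sequence $\langle n_{i}:i\in\omega\rangle$ with $n_{i+1}\tl n_{i}$ for all $i$. Its \emph{limit} is the supremum of its heights. A class of ordinals is \emph{safe} if no descent has all its heights in that class.\smallskip

\item[\textbf{(b)}] $\PP_{\tl}$ consists of the functions $p:|p|\to2$, where $|p|$ is an ordinal, such that $p^{-1}(1)$ is safe. We say that $p$ \emph{marks} the members of $p^{-1}(1)$. Conditions are ordered by extension.\smallskip

\item[\textbf{(c)}] A club $C$ is \emph{absorbing} if every descent whose limit is in $C$ has all but finitely many of its heights in $C$.\smallskip

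\item[\textbf{(d)}] A club $C$ \emph{escapes} a function $g:\Ord\to\Ord$ if $C\cap[\eta,g(\eta))=\varnothing$ for unboundedly many $\eta$.\smallskip

\item[\textbf{(e)}] The system \emph{traces} a class relation $<$ on a class $F$ if there are an unbounded class $C\subseteq\Ord$ and a class function assigning to each $\theta\in C$ and $x\in F\cap\W_{\theta}$ a node $n_{\theta}(x)$ of height $\theta$, such that $n_{\eta}(y)\tl n_{\theta}(x)$ whenever both are defined, $\theta<\eta$, and $y<x$.
\end{enumerate}

\noindent The heights along a descent increase strictly. Hence a condition remains a condition if we extend it by any number of zeros, with or without a final one.

\entry{4.2.~Lemma.}\textit{If every class function $g:\Ord\to\Ord$ is escaped by some absorbing club, then $\PP_{\tl}$ is $\Ord$-distributive.}\footnote{Steering a sequence of conditions so that its limits fall at prescribed ordinals is familiar from club shooting; see \cite{AS}.}

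\entry{Proof.}Let $\langle D_{\xi}:\xi<\mu\rangle$ be dense open classes, and let $p_{0}$ be a condition. If $|q|\leq\eta$, write $q^{\eta}$ for the extension of $q$ by zeros to length $\eta$. By collection there is a class function $g$ with the following property: if $q\in\W_{\eta}$ is a condition, $|q|\leq\eta$, and $\xi<\mu$, then $q^{\eta}$ has an extension in $D_{\xi}$ of length at most $g(\eta)$. Let $C$ be an absorbing club that escapes $g$. We construct successively stronger conditions $p_{\xi}$, for $\xi\leq\mu$, such that:
\[
(\ast)\qquad p_{\xi}\text{ marks no member of }C\setminus|p_{0}|.
\]

Given $p_{\xi}$, let $c_{\xi}$ be the least member of $C$ above $|p_{\xi}|$. Let $\eta>c_{\xi}$ be least such that $p_{\xi}\in\W_{\eta}$ and $C\cap[\eta,g(\eta))=\varnothing$. Let $p_{\xi+1}$ be the first extension of $p_{\xi}^{\eta}$ in $D_{\xi}$ of length at most $g(\eta)$. All new marks lie in $[\eta,g(\eta))$, so $(\ast)$ persists.

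At a limit $\lambda\leq\mu$, let $p_{\lambda}=\bigcup_{\xi<\lambda}p_{\xi}$. It satisfies $(\ast)$, and its length $\theta=\sup_{\xi<\lambda}c_{\xi}$ belongs to $C$. To see that $p_{\lambda}$ is a condition, suppose that it marks all the heights of some descent. The limit of this descent cannot be less than $\theta$, since the earlier $p_{\xi}$ are conditions. So the limit is $\theta$. As $C$ is absorbing, all but finitely many of the heights lie in $C\setminus|p_{0}|$, contrary to $(\ast)$.

Thus $p_{\mu}$ extends $p_{0}$ and belongs to every $D_{\xi}$.\done

\entry{4.3.~Lemma.}\textit{Suppose that $\PP_{\tl}$ is $\Ord$-distributive. Every extension by $\PP_{\tl}$ has a class well-order $\Theta$ such that each relation traced by $\tl$ in the ground model has a ranking in $\Theta$.}

\entry{Proof.}Let $A$ be the class of ordinals marked by the conditions in the generic filter. A descent in the extension is a ground set, and its heights are bounded by the length of some condition in the filter. Hence $A$ is safe. So the restriction of $\tl$ to nodes with heights in $A$ is well-founded, and has a ranking $h$ in a class well-order $\Theta$.

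Let $<$ be traced as in Definition 4.1(e). By genericity $A\cap C$ is unbounded. For $x\in F$ put
\[
f(x)=\min\nolimits_{\Theta}\{h(n_{\theta}(x)):\theta\in A\cap C,\ x\in\W_{\theta}\}.
\]
Suppose $y<x$. Choose $\theta$ at which $f(x)$ is attained, and choose $\eta>\theta$ in $A\cap C$ with $y\in\W_{\eta}$. Then $f(y)\leq_{\Theta}h(n_{\eta}(y))<_{\Theta}h(n_{\theta}(x))=f(x)$.\done

\heading{5.~LONG WELL-ORDERS OVER $\mathsf{CT}_{\ast}[\mathsf{ZF}]$}

\noindent Our first application is at the bottom of the Tarskian hierarchy. It is not needed later, but it shows the method in a simple case.

\entry{5.1.~Definition.}In a model of $\GBC$, the \emph{Mostowski cut} consists of the $k\in\omega$ for which there is a $\mathrm{Depth}_{k}$-truth class $T_{k}$ for $(\V,\in)$. It is closed under successor, and the classes $T_{k}$ agree with one another; see \cite[Section 7]{E}. We say that the model is \emph{generated by partial truth} if every class has the form $\{a:\varphi(\dot a)\in T_{k}\}$, where $k$ is in the Mostowski cut and $\varphi$ is a formula with constants, of depth at most $k$.

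\entry{5.2.~Examples.}Let $\mathcal{M}\models\mathsf{ZF}+\V=\mathrm{HOD}$. With its parametrically definable classes, $\mathcal{M}$ is a model of $\GBC$ generated by partial truth. If $(\mathcal{M},T)\models\mathsf{CT}_{\ast}[\mathsf{ZF}]$, the same is true of $\mathcal{M}$ with the classes $\{a:\varphi(\dot a,\dot b)\in T\}$, where $\varphi$ ranges over all formulae in the sense of $\mathcal{M}$ and $b$ over its sets. This follows from \cite[Theorem 7.9 and Lemma 7.13]{E}.

\entry{5.3.~Theorem.}\textit{Over every countable model of $\GBC$ generated by partial truth, some $\Ord$-distributive forcing adds a long well-order.}

\entry{Proof.}Write $\theta\prec_{k}\eta$ if $0<\theta<\eta$ and the structures $(\W_{\theta},\in)$ and $(\W_{\eta},\in)$ agree on all sentences of depth at most $k$ with constants from $\W_{\theta}$. For $k$ in the Mostowski cut, let $C_{k}$ be the club obtained from $T_{k}$ as in 2.1(e). For a formula $\varphi(u,v)$, let $\mathrm{wf}_{\varphi}$ be the sentence saying that there is no nonempty set $s$ with $\forall v\in s\,\exists u\in s\,\varphi(u,v)$.

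The nodes of height $\theta>0$ are the tuples $(\theta,k,\varphi,x)$ such that $k\in\omega$, $x\in\W_{\theta}$, the constants of $\varphi$ come from $\W_{\theta}$, and $\mathrm{wf}_{\varphi}$ has depth at most $k$ and holds in $\W_{\theta}$. Related nodes have the same $k$ and $\varphi$, and
\[
(\eta,k,\varphi,y)\tl(\theta,k,\varphi,x)\quad\text{iff}\quad\theta\prec_{k}\eta\ \text{ and }\ \W_{\eta}\models\varphi(y,x).
\]

\emph{Each $C_{m}$ is absorbing.} Let $\langle(\theta_{i},k,\varphi,x_{i}):i\in\omega\rangle$ be a descent with limit $\theta\in C_{m}$. By the elementary chain argument, $\theta_{i}\prec_{k}\theta$ for all $i$. If $k\leq m$, then $T_{m}$ contains $\mathrm{wf}_{\varphi}$ and all the sentences $\varphi(\dot x_{i+1},\dot x_{i})$. This contradicts Tarski's clauses, applied to the set $\{x_{i}:i\in\omega\}$. So $k>m$, and therefore every $\theta_{i}$ is in $C_{m}$.

\emph{Each $g$ is escaped by some $C_{m}$.} Choose $\chi(u,v)$ and $m$ such that $\exists v\,\chi$ has depth at most $m$ and $\chi$ defines, through $T_{m}$, the function $w_{\eta}\mapsto w_{g(\eta+1)}$. If $\theta\in C_{m}$ and the constants of $\chi$ come from $\W_{\theta}$, then $\W_{\theta}$ is closed under this function. Hence $C_{m}$ misses $[\eta+1,g(\eta+1))$ for all large $\eta$.

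By Lemma 4.2, $\PP_{\tl}$ is $\Ord$-distributive. Finally, each class well-order is defined through some $T_{k}$ by a formula $\varphi$ with $\mathrm{wf}_{\varphi}\in T_{k}$. It is traced by the nodes $(\theta,k,\varphi,x)$ for large $\theta\in C_{k}$. A ranking of a linear order is an embedding, so Lemma 4.3 gives a long well-order.\done

\heading{6.~DESTROYING $\ETR$}

\entry{6.1.~Definition.}A \emph{positive operator} has the form $\Phi(X)=\{x:\varphi(x,X,Z)\}$, where $\varphi$ is elementary, $X$ occurs only positively in $\varphi$, and $Z$ is a class. We assume that all parameters are coded into $Z$. For $\theta>0$, let $\Phi^{\theta}$ be the operator on subsets of $\W_{\theta}$ that $\varphi$ defines over $(\W_{\theta},\in,Z\cap\W_{\theta})$. All these operators are monotone. The following notions, and Lemma 6.2, apply to $\Phi$ and to each $\Phi^{\theta}$.
\begin{enumerate}
\item[\textbf{(a)}] A \emph{stage relation} is a total preorder $H$, also written $\leq_{H}$, with field $F_{H}$ and strict part $<_{H}$, such that
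\[
\{y:y\leq_{H}x\}=\Phi(\{y:y<_{H}x\})\quad\text{for all }x\in F_{H}.
\]
Its \emph{levels} are its equivalence classes. Its \emph{initial parts} are its restrictions to classes closed downward under $\leq_{H}$. We write $H|x$ for its restriction to $\{y:y<_{H}x\}$.\smallskip

\item[\textbf{(b)}] A \emph{hierarchy} is a stage relation whose strict part is well-founded. A hierarchy $H$ is \emph{complete} if $\Phi(F_{H})=F_{H}$. We say that $\Phi$ \emph{closes off} if it has a complete hierarchy.
\end{enumerate}

\noindent Monotonicity gives $F_{H}\subseteq\Phi(F_{H})$. So an incomplete hierarchy can be prolonged by putting $\Phi(F_{H})\setminus F_{H}$ on top as a new level. A complete hierarchy is not a proper initial part of any hierarchy, since the next level would be empty. It is important that $R$ in the next lemma may be ill-founded.\footnote{The lemma is a form of the classical fact that a pseudo-hierarchy begins with the true stages. See \cite{Mo} for stage comparison relations.}

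\entry{6.2.~Lemma.}\textit{Let $H$ be a hierarchy and let $R$ be a stage relation.}
\begin{enumerate}
\item[$(a)$] \textit{One of $H$ and $R$ is an initial part of the other.}
\item[$(b)$] \textit{If $R$ is not an initial part of $H$, then $H=R|x$ for every $x\in\Phi(F_{H})\setminus F_{H}$.}
\end{enumerate}

\entry{Proof.}We first note the following, for any stage relation $R$.
\begin{enumerate}
\item[$(\dagger)$] If $D\subsetneq F_{R}$ is closed downward and $x\in\Phi(D)\setminus D$, then $x\in F_{R}$ and $D=\{y:y<_{R}x\}$.
\end{enumerate}
Indeed, each $z\in F_{R}\setminus D$ lies strictly above all of $D$. So $x\in\Phi(\{y:y<_{R}z\})$, i.e., $x\leq_{R}z$. Thus $x$ is a least element of $F_{R}\setminus D$, which gives $(\dagger)$.

Let $D$ consist of those $x\in F_{H}\cap F_{R}$ for which $\{y:y\leq_{H}x\}=\{y:y\leq_{R}x\}$ and the two relations agree on this class. Then $D$ is the field of a common initial part. Suppose that $D\neq F_{H}$ and $D\neq F_{R}$, and let $x$ be minimal in $F_{H}\setminus D$. Then $x\in\Phi(D)\setminus D$. By $(\dagger)$, both relations have $\Phi(D)\setminus D$ as a single level immediately above $D$. Hence $x\in D$, a contradiction. This proves $(a)$, and $(b)$ follows from $(a)$ and $(\dagger)$.\done

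\entry{6.3.~Lemma.}\textit{Assume $\ETR_{\Gamma}$. Then $\Phi$ has a hierarchy $H$ such that either $H$ is complete or $\Gamma$ embeds into $<_{H}$.}

\entry{Proof.}Define $I_{\gamma}=\Phi(\bigcup_{\delta<_{\Gamma}\gamma}I_{\delta})$ by recursion along $\Gamma$. These classes increase with $\gamma$. Let $H$ compare the members of their union by the stage of first appearance; this is a hierarchy. If some stage adds nothing, then $H$ is complete. Otherwise, choosing the first new element at each stage gives the embedding.\done

\noindent The same construction along the ordinals, together with replacement, shows that each $\Phi^{\theta}$ has a complete hierarchy $H^{\theta}$. It is a set, and it is unique by Lemma 6.2, so $\theta\mapsto H^{\theta}$ is a class function.

\entry{6.4.~Lemma.}\textit{If there is a class $L$ such that every hierarchy for $\Phi$ is a section of $L$, then $\Phi$ closes off.}\footnote{The elementarity of well-foundedness is put to a similar use by Sato \cite{S1}, to obtain least fixed points from fixed points.}

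\entry{Proof.}The statement that $L_{a}$ is a hierarchy is elementary. So the union $H$ of the sections that are hierarchies is a class. By Lemma 6.2(a), $H$ is a hierarchy, and every hierarchy is an initial part of it. Since $H$ cannot be prolonged, it is complete.\done

\noindent In the next three lemmas we work in $\GBC^{-}+\ETR$ and \emph{assume that $\Phi$ does not close off}. For each hierarchy $H$ for $\Phi$, let $C_{H}$ be the club obtained by full reflection from the full truth class for $(\V,\in,Z,H)$. Write $H_{\theta}$ for the restriction of $H$ to $\W_{\theta}$.

\entry{6.5.~Lemma.}\textit{Suppose that $\theta\in C_{H}$ and $x\in\W_{\theta}\cap\Phi(F_{H})\setminus F_{H}$. Let $R$ be either $H^{\theta}$ or an ill-founded stage relation for $\Phi^{\theta}$. Then $H_{\theta}=R|x$.}

\entry{Proof.}By elementarity, $H_{\theta}$ is a stage relation for $\Phi^{\theta}$, and $x\in\Phi^{\theta}(F_{H_{\theta}})\setminus F_{H_{\theta}}$. As a restriction of $H$, it is well-founded. So it is an incomplete hierarchy, and none of its initial parts is complete or ill-founded. Now apply Lemma 6.2(b).\done

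\entry{6.6.~Lemma.}\textit{Every class function $g:\Ord\to\Ord$ is escaped by $C_{H}$ for some hierarchy $H$.}

\entry{Proof.}Suppose that $g$ is a counterexample. Let $E$ be the unbounded class of limit ordinals closed under $g$, and define a class $L$ by
\[
L_{\langle\alpha,x\rangle}=\bigcup\{H^{\theta}|x:\theta\in E,\ \theta>\alpha\}.
\]
Let $H$ be any hierarchy, and pick $x\in\Phi(F_{H})\setminus F_{H}$. Choose $\alpha$ such that $x\in\W_{\alpha}$ and $C_{H}$ meets $[\eta,g(\eta))$ for all $\eta\geq\alpha$. Each $\theta\in E$ above $\alpha$ is a limit point of $C_{H}$, and hence belongs to $C_{H}$. By Lemma 6.5, $H^{\theta}|x=H_{\theta}$ for all such $\theta$. Therefore $L_{\langle\alpha,x\rangle}=H$.

Thus every hierarchy is a section of $L$. By Lemma 6.4, $\Phi$ closes off, contrary to our assumption.\done

\noindent We now define the system of $\Phi$. Its nodes of height $\theta>0$ are the triples $(\theta,R,y)$ such that $R$ is a stage relation for $\Phi^{\theta}$ and $y\in F_{R}$. Write $\mathcal{A}(\theta,R)$ for the set structure $(\W_{\theta},\in,Z\cap\W_{\theta},R)$, and put
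\[
(\eta,R',y')\tl(\theta,R,y)\quad\text{iff}\quad\theta<\eta,\quad\mathcal{A}(\theta,R)\prec\mathcal{A}(\eta,R'),\quad\text{and}\quad y'<_{R'}y.
\]

\entry{6.7.~Lemma.}\textit{For every hierarchy $H$, the system of $\Phi$ traces $<_{H}$, and $C_{H}$ is absorbing.}

\entry{Proof.}The nodes $(\theta,H_{\theta},y)$, for $\theta\in C_{H}$ and $y\in F_{H}\cap\W_{\theta}$, witness the first assertion.

Let $\langle(\theta_{i},R_{i},y_{i}):i\in\omega\rangle$ be a descent with limit $\theta\in C_{H}$, and let $R=\bigcup_{i}R_{i}$. By the elementary chain theorem, $\mathcal{A}(\theta_{i},R_{i})\prec\mathcal{A}(\theta,R)$ for all $i$. Being a stage relation is a first order property, so $R$ is a stage relation for $\Phi^{\theta}$. The $y_{i}$ show that it is ill-founded.

Since $H$ is incomplete and $\theta\in C_{H}$, there is some $x\in\W_{\theta}\cap\Phi(F_{H})\setminus F_{H}$. By Lemma 6.5, $H_{\theta}=R|x$. Thus $H_{\theta}$ is definable in $\mathcal{A}(\theta,R)$ from the parameter $x$. For all $i$ large enough that $x\in\W_{\theta_{i}}$, it follows that
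\[
\mathcal{A}(\theta_{i},H_{\theta_{i}})\prec\mathcal{A}(\theta,H_{\theta}).
\]
Together with $\theta\in C_{H}$, this gives $\theta_{i}\in C_{H}$.\done

\noindent It remains to see that recursion along a long well-order must fail.

\entry{6.8.~Lemma.}\textit{Suppose that a pretame extension of a model of $\GBC^{-}$ has a long well-order $\Theta$ and satisfies $\ETR_{\Theta}$. Then every positive operator of the ground model closes off in the ground model.}

\entry{Proof.}Suppose that $\Phi$ does not. Relativized to the ground universe, $\Phi$ is a positive operator of the extension, and the ground hierarchies are hierarchies for it. Let $R$ be the hierarchy obtained in the extension by applying Lemma 6.3 to this operator and $\Theta$.

Let $H$ be a ground hierarchy. We claim that $R$ is not an initial part of $H$. This is clear if $R$ is complete, since $H$ is incomplete. Otherwise $\Theta$ embeds into $<_{R}$. If $R$ were an initial part of $H$, then $\Theta$ would embed into the ground class well-order $\Gamma$ formed by the first elements of the levels of $H$. This is impossible, since $\Gamma+1$ embeds into $\Theta$.

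By Lemma 6.2(b), $H=R|x$ for some ground set $x$. Fix a name $\dot R$ for $R$, independently of $H$. Some condition $p$ forces $\check H=\dot R|\check x$, and then
\[
H=\{\langle u,v\rangle:p\Vdash\check u\leq_{\dot R}\check v<_{\dot R}\check x\}.
\]
The right-hand side is the section at $\langle p,x\rangle$ of a single ground class. By Lemma 6.4, $\Phi$ closes off in the ground model, a contradiction.\done

\entry{6.9.~Theorem.}\textit{Let $\MX$ be a countable model of $\GBC^{-}+\ETR$ in which some positive operator does not close off. There is an $\Ord$-distributive forcing $\PP\in\mathfrak{X}$ such that every extension by $\PP$ has a long well-order $\Theta$ for which $\ETR_{\Theta}$ fails.}

\entry{Proof.}Let $\tl$ be the system of such an operator, and let $\PP=\PP_{\tl}$. By Lemmas 6.6 and 6.7, every class function is escaped by an absorbing club. So $\PP$ is $\Ord$-distributive by Lemma 4.2. Let $\Theta$ be as in Lemma 4.3. By Lemma 6.3, each ground class well-order embeds into $<_{H}$ for some ground hierarchy $H$. By Lemma 6.7, $<_{H}$ is traced, so it has a ranking in $\Theta$. Hence $\Theta$ is long, and $\ETR_{\Theta}$ fails by Lemma 6.8.\done

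\entry{6.10.~Remark.}By Theorem 2.3(a), the extension still satisfies $\ETR_{\Gamma}$ for every ground $\Gamma$. In particular, it has a full truth class relative to each of its classes. Only iterations of the new lengths can fail.

\heading{7.~THE MANY FACES OF INDESTRUCTIBILITY}

\noindent We begin by recalling Kripke's construction \cite{K}, in the strong Kleene version.

\entry{7.1.~Definition.}Fix a class $Z$, and consider the language with $\in$, $=$, a predicate for $Z$, a unary predicate $\mathsf{T}$, and all constants $\dot a$. The positive operator $J_{Z}$ sends $X$ to the class of the following sentences:
\begin{enumerate}
\item[(1)] the true literals without $\mathsf{T}$, and $\lnot\mathsf{T}(\dot a)$ whenever $a$ is not a sentence;
\item[(2)] $\mathsf{T}(\dot\sigma)$ and $\lnot\lnot\sigma$ if $\sigma\in X$, and $\lnot\mathsf{T}(\dot\sigma)$ if $\lnot\sigma\in X$, where $\sigma$ is a sentence;
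\item[(3)] $\sigma\vee\tau$ if $\sigma\in X$ or $\tau\in X$, and $\lnot(\sigma\vee\tau)$ if $\lnot\sigma\in X$ and $\lnot\tau\in X$;
\item[(4)] $\exists v\,\chi$ if $\chi(\dot a)\in X$ for some $a$, and $\lnot\exists v\,\chi$ if $\lnot\chi(\dot a)\in X$ for all $a$.
\end{enumerate}
Suppose that $J_{Z}$ has a complete hierarchy $H$, and let $K=F_{H}$. No sentence belongs to $K$ together with its negation. This follows by induction on the later of the two levels, with a subsidiary induction on the sentence. For a formula $\chi(v)$, let $[\chi]$ be the partial class with extension $\{a:\chi(\dot a)\in K\}$ and anti-extension $\{a:\lnot\chi(\dot a)\in K\}$.

\medskip\noindent The following self-reference lemma is standard.

\entry{7.2.~Lemma.}\textit{Let $H$ and $K$ be as above. Let $\psi(v,P,Q_{1},\dots,Q_{n})$ be an elementary formula, possibly involving $Z$ and set parameters, and let $\chi_{1},\dots,\chi_{n}$ be unary formulae of the language of 7.1. There is a formula $\varphi(v)$ with the following properties, where $\psi$ is evaluated by the strong Kleene rules with $P=[\varphi]$ and $Q_{i}=[\chi_{i}]$.}
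\begin{enumerate}
\item[$(a)$] \textit{$\varphi(\dot a)\in K$ iff $\psi(a)$ is true, and $\lnot\varphi(\dot a)\in K$ iff $\psi(a)$ is false.}
\item[$(b)$] \textit{If $\varphi(\dot a)\in K$, then $\psi(a)$ remains true when $[\varphi]$ is computed from only the sentences $<_{H}\varphi(\dot a)$.}
\end{enumerate}

\entry{Proof.}Obtain $e(v,w)$ from $\psi$ by making the replacements
\[
P(u)\ \mapsto\ \exists s\,\bigl(\text{``$s$ is the sentence $w(\dot u,\dot w)$''}\wedge\mathsf{T}(s)\bigr),\qquad
Q_{i}(u)\ \mapsto\ \exists s\,\bigl(\text{``$s$ is $\chi_{i}(\dot u)$''}\wedge\mathsf{T}(s)\bigr).
\]
The quoted formulae do not contain $\mathsf{T}$. Let $\varphi(v)$ be $e(v,\dot e)$. Since $K=J_{Z}(K)$, membership in $K$ obeys the strong Kleene rules. Since $H$ is a stage relation, each member of $K$ is obtained from strictly earlier members. In particular, the sentence replacing $P(b)$ has the same value as $\varphi(\dot b)$, and it receives this value later. Both assertions now follow by induction on the subformulae of $\psi$.\done

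\noindent In the next theorem no novelty is claimed for the connections among $(d)$, $(e)$, and $(f)$; compare \cite{Mo,HW,S2}. What is new is that they follow from the forcing statements.

\entry{7.3.~Theorem.}\textit{The following are equivalent for a countable model of $\GBC^{-}+\ETR$.}
\begin{enumerate}
\item[$(a)$] \textit{Every pretame forcing extension satisfies $\ETR$.}
\item[$(b)$] \textit{Every $\Ord$-distributive forcing extension satisfies $\ETR$.}
\item[$(c)$] \textit{In every pretame forcing extension, each class well-order is isomorphic to a ground one.}
\item[$(d)$] \textit{$J_{Z}$ closes off for every class $Z$.}
\item[$(e)$] \textit{$\OD$ holds.}
\item[$(f)$] \textit{Every positive operator closes off.}
\end{enumerate}

\entry{Proof.}$(e)\Rightarrow(c)$ is Theorem 2.3(b), $(c)\Rightarrow(a)$ is Lemma 2.5, and $(b)\Rightarrow(f)$ is Theorem 6.9. The implications $(a)\Rightarrow(b)$ and $(f)\Rightarrow(d)$ are trivial.

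$(d)\Rightarrow(e)$: Let $Z$ code an open game. Apply Lemma 7.2 to the formula $\psi(s,P)$, positive in $P$, which says that $s$ is a position at which one of the following holds: all continuations of $s$ are won by Open; Open is to move and some immediate extension of $s$ is in $P$; Closed is to move and all immediate extensions of $s$ are in $P$.

Suppose that $\varphi(\dot s)\in K$ for the initial position $s$. By Lemma 7.2(b), Open can make the level of $\varphi(\dot s)$ decrease at every move until the game is won. Otherwise, by Lemma 7.2(a), Closed can keep $\varphi(\dot s)$ outside $K$ forever. Then no position already won by Open is reached, so Closed wins. In either case, taking the first suitable move defines a class strategy.\done

\noindent The next corollary shows that the two questions of Hamkins and Woodin have the same answer for each individual extension.

\entry{7.4.~Corollary.}\textit{A pretame extension of a model of $\GBC^{-}+\ETR$ satisfies $\ETR$ iff each of its class well-orders is isomorphic to a ground one.}

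\entry{Proof.}One direction is Lemma 2.5. For the other, suppose that the extension satisfies $\ETR$ and has a well-order of a new order type. This order is long by Lemma 2.5. By Lemma 6.8 the ground model satisfies 7.3(f), and hence 7.3(c), a contradiction.\done

\entry{7.5.~Corollary.}\textit{$\GBC+\OD$ is the weakest extension of $\GBC+\ETR$ whose countable models are closed under tame forcing.}

\entry{Proof.}It proves $\ETR$ by \cite{GH}, and it is preserved by Theorem 2.3(b). Any extension of $\GBC+\ETR$ with this closure property proves $\OD$, by Theorem 7.3 and the completeness theorem.\done

\noindent By Sato's separation theorem \cite{S2}, every such extension therefore exceeds $\GBC+\ETR$ in consistency strength. Finally, we show that no assumption about sets alone, such as a large cardinal axiom, makes $\ETR$ indestructible.

\entry{7.6.~Theorem.}\textit{Let $\MX$ be a countable model of $\GBC^{-}+\ETR$. There is $\mathfrak{Y}\subseteq\mathfrak{X}$ such that $(\mathcal{M},\mathfrak{Y})$ satisfies $\GBC^{-}+\ETR$ and has an $\Ord$-distributive forcing extension in which $\ETR$ fails.}

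\entry{Proof.}Let $Z\in\mathfrak{X}$ be a bijection from $\Ord$ onto $\V$. Let $\mathfrak{Y}$ be the intersection of all subcollections of $\mathfrak{X}$ that contain $Z$ and make $\mathcal{M}$ a model of $\GBC^{-}+\ETR$. Well-foundedness is elementary and solutions of recursions are unique, so $(\mathcal{M},\mathfrak{Y})$ is itself such a model. By Theorem 6.9, it suffices to show that $J_{Z}$ does not close off in it.

Suppose that it does, with fixed point $K\in\mathfrak{Y}$. Let $\mathfrak{G}\subseteq\mathfrak{Y}$ consist of the extensions of those $[\chi]$ that are total. We check that $(\mathcal{M},\mathfrak{G})\models\GBC^{-}+\ETR$.\footnote{This argument goes back to Feferman \cite{Fe}; see \cite{Fu} for the set-theoretical setting.} Clearly $Z\in\mathfrak{G}$. Strong Kleene evaluation is classical on total predicates, so by Lemma 7.2(a), $\mathfrak{G}$ is closed under elementary definability. The other axioms of $\GBC^{-}$ are inherited.

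Consider a recursion as in 2.1(c) with $\Gamma,Y\in\mathfrak{G}$, and let $S\in\mathfrak{Y}$ be its solution. Apply Lemma 7.2 to the formula
\[
\exists\gamma\,\exists x\,\Bigl(v=\langle\gamma,x\rangle\wedge\gamma\in\Gamma\wedge\rho\bigl(x,\{\langle\delta,y\rangle:\delta<_{\Gamma}\gamma\wedge P(\langle\delta,y\rangle)\},Y\bigr)\Bigr).
\]
If $[\varphi]$ is defined and agrees with $S$ on $\{\delta\}\times\V$ for all $\delta<_{\Gamma}\gamma$, then the class substituted into $\rho$ is total and equals $S\upharpoonright\gamma$. Hence $[\varphi]$ is defined and agrees with $S$ on $\{\gamma\}\times\V$. It is false outside $\Gamma\times\V$. So by induction along $\Gamma$ in $(\mathcal{M},\mathfrak{Y})$, we have $S\in\mathfrak{G}$.

The minimality of $\mathfrak{Y}$ now gives $\mathfrak{G}=\mathfrak{Y}$. But the class of unary formulae $\chi$ with $\chi(\dot\chi)\notin K$ belongs to $\mathfrak{Y}$, and it differs at $\chi$ from the extension of each $[\chi]$. This is a contradiction.\done

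\heading{8.~QUESTIONS}

\noindent The proofs of Theorem 3.1 and Lemma 4.2 use global choice, whereas the class theories of \cite{E} are based on $\mathsf{GB}$.

\entry{8.1.~Question.}\textit{Are conditions $(a)$ and $(f)$ of Theorem 7.3 equivalent over $\mathsf{GB}+\ETR$?}

\medskip\noindent In the absence of $\ETR$, Theorem 3.1 says only that no new well-order embeds all the old ones.

\entry{8.2.~Question.}\textit{After set forcing over a model of $\GBC$, does every class well-order embed into a ground one?}

\entry{8.3.~Question.}\textit{Can $\ETR$ always be restored in the extensions of Theorem 6.9 by adding further classes?}

\begin{thebibliography}{99}

\bibitem{AS} U.~Abraham and S.~Shelah, \emph{Forcing closed unbounded sets}, J. Symbolic Logic 48 (1983), 643--657.

\bibitem{E} A.~Enayat, \emph{Tarskian truth theories over set theory}, arXiv:2604.03825 (2026).

\bibitem{Fe} S.~Feferman, \emph{Reflecting on incompleteness}, J. Symbolic Logic 56 (1991), 1--49.

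\bibitem{Fr} S.~D.~Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

\bibitem{Fu} K.~Fujimoto, \emph{Classes and truths in set theory}, Ann. Pure Appl. Logic 163 (2012), 1484--1523.

\bibitem{GH} V.~Gitman and J.~D.~Hamkins, \emph{Open determinacy for class games}, in: Foundations of Mathematics, Contemp. Math. 690, Amer. Math. Soc., 2017; arXiv:1509.01099.

\bibitem{GHHSW} V.~Gitman, J.~D.~Hamkins, P.~Holy, P.~Schlicht, and K.~J.~Williams, \emph{The exact strength of the class forcing theorem}, J. Symbolic Logic 85 (2020), 869--905.

\bibitem{Ha} S.~Hachtman, \emph{Determinacy separations for class games}, Arch. Math. Logic 58 (2019), 635--648.

\bibitem{HW} J.~D.~Hamkins and W.~H.~Woodin, \emph{Open class determinacy is preserved by forcing}, arXiv:1806.11180 (2018).

\bibitem{HKS} P.~Holy, R.~Krapf, and P.~Schlicht, \emph{Characterizations of pretameness and the Ord-cc}, Ann. Pure Appl. Logic 169 (2018), 775--802.

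\bibitem{K} S.~Kripke, \emph{Outline of a theory of truth}, J. Philosophy 72 (1975), 690--716.

\bibitem{MV} R.~Montague and R.~L.~Vaught, \emph{Natural models of set theories}, Fund. Math. 47 (1959), 219--242.

\bibitem{Mo} Y.~N.~Moschovakis, \emph{Elementary Induction on Abstract Structures}, North-Holland, 1974.

\bibitem{S1} K.~Sato, \emph{Full and hat inductive definitions are equivalent in NBG}, Arch. Math. Logic 54 (2015), 75--112.

\bibitem{S2} K.~Sato, \emph{Elementary inductive dichotomy: separation of open and clopen determinacies with infinite alternatives}, Ann. Pure Appl. Logic 171 (2020), 102754.

\bibitem{W} K.~J.~Williams, \emph{The Structure of Models of Second-order Set Theories}, Ph.D. thesis, CUNY, 2018; arXiv:1804.09526.

\end{thebibliography}

\end{document}
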